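\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\inte}{int}

\begin{document}

\title{Real-analytic integrable flows with positive metric entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a conjecture of Wojtkowski and find the dimensions in which it holds. The closed unit ball of $\mathbb R^n$ carries a real-analytic divergence free vector field with a dense set of escaping points and a trapped set of positive volume if and only if $n\geq 3$. The trapped set can occupy any prescribed proper fraction of the ball. For $n\geq 4$ we also give explicit polynomial examples, which are quadratic for $n\geq 5$.

This yields real-analytic volume preserving flows of positive metric entropy in which invariant tori with quasi-periodic motions fill an open and dense set.
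\end{abstract}

\maketitle

\section{Introduction}

We consider the $L-F$ systems introduced by Wojtkowski \cite{W}. These are reversible second order equations on a compact quotient of a solvable Lie group of dimension $n+1$. The group is determined by a matrix $L$, and the equations by a vector field $F$ in the unit ball of $\mathbb R^n$. As in \cite{W}, a flow is called {\it integrable} if invariant tori with quasi-periodic motions fill an open and dense part of its phase space. An $L-F$ system is integrable whenever a dense set of trajectories of $F$ escapes from the ball.

Integrability is compatible with chaos. Bolsinov and Taimanov \cite{B-T}, building on an example of Butler \cite{Bu1}, found an integrable geodesic flow with positive topological entropy. There the chaotic set has measure zero. Butler \cite{Bu2}, \cite{Bu3} then obtained integrable volume preserving flows with positive metric entropy, in the $C^\infty$ class. In the real-analytic class Wojtkowski \cite[Theorem 9.1]{W} obtained positive metric entropy together with an open set of tori, but this set is not dense. He conjectured that there is a real-analytic divergence free field $F$ whose escaping trajectories are dense, while those which stay in the ball forever fill a set of positive measure.

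We show that this conjecture is true for every $n\geq 3$ and false for $n\leq 2$ (Theorem 4.1). Consequently, if $L$ has an eigenvalue off the imaginary axis, then real-analytic volume preserving $L-F$ systems which are integrable and have positive metric entropy exist exactly when $n\geq 3$. The open and dense set of tori can have any measure between $0$ and $1$ (Theorem 4.2). For $n\geq 4$ the conjecture has explicit polynomial solutions, and for $n\geq5$ they have the least possible degree (Theorem 7.1).

Related phenomena are surveyed by Chen, Hu and Pesin \cite{C-H-P}. In the smooth hamiltonian example of Chen, Hu, Pesin and Zhang \cite{C-H-P-Z} the roles are opposite to ours: the chaotic set is open and dense. According to the recent preprints \cite{C-J} and \cite{L-L-Z}, a real-analytic geodesic flow with a complete set of real-analytic first integrals in involution has zero topological entropy. There is no conflict with our examples, which are not geodesic flows and are integrable only in the sense given above.

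The main case is $n=3$. We first construct a flow on $\mathbb T^2\times\mathbb R$ by the method of Anosov and Katok \cite{A-K}, in the Baire category form of Fathi and Herman \cite{F-H} (Section 5). Invariant continua with empty interior were produced in this way by Handel \cite{H}. The use of entire shears of the cylinder and of their commutators, which keeps the construction analytic, is taken from Berger \cite{Be}. We then move this flow into a ball, by drilling a tunnel which intercepts almost no trajectory and attaching two handles (Section 6). The idea of performing surgery on an abstract analytic manifold and applying the Morrey--Grauert theorem afterwards appears in the work of G.~and K.~Kuperberg \cite{K-K}. The polynomial examples are independent of this construction. They use the classical drift along resonances, which also underlies the analytic diffusion examples of Fayad and Saprykina \cite{F-S}.

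\section{The $L-F$ systems and the trapped set}

Let $L$ be a real $n\times n$ matrix and $\Gamma_0\subset\mathbb R^n$ a lattice with $e^L\Gamma_0=\Gamma_0$. Then $L$ has zero trace. We denote by $\chi$ the sum of the positive real parts of its eigenvalues, counted with multiplicity. Examples with $\chi>0$ exist for every $n\geq 2$.

The configuration space $N$ is the quotient of $\mathbb R^n\times\mathbb R$ by the maps $(w,u)\mapsto(w+\gamma,u)$, $\gamma\in\Gamma_0$, and $(w,u)\mapsto(e^Lw,u+1)$. It carries the metric $|e^{-uL}dw|^2+du^2$ and is foliated by the {\it toral leaves} $u=const$. Its unit tangent bundle is $SN=N\times\mathbb S^n$, where
\[
\mathbb S^n=\{(\xi,\eta)\in\mathbb R^n\times\mathbb R : |\xi|^2+\eta^2=1\}.
\]

Let $B\subset \mathbb R^n$ be the open unit ball and $S=\partial B$. Vector fields and maps on $\overline B$ are always assumed to be smooth, or real-analytic, in a neighborhood of $\overline B$. The $L-F$ system defined by a field $F$ on $\overline B$ is the flow $\Psi^t$ on $SN$ given by
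\begin{equation}\label{LF}
\begin{aligned}
\frac{d\xi}{dt}&=\eta F(\xi), &\qquad \frac{d\eta}{dt}&=-\langle F(\xi),\xi\rangle,\\
\frac{dw}{dt}&=e^{uL}\xi, & \frac{du}{dt}&=\eta .
\end{aligned}
\end{equation}
The first line defines the {\it Euler flow} $\psi^t$ on $\mathbb S^n$. Off the equator $\eta=0$, the time change $ds=\eta\,dt$ turns it into $d\xi/ds=F(\xi)$.

Let $\sigma$ be the normalized area on $\mathbb S^n$. On each hemisphere
\begin{equation}\label{sigma}
d\sigma=\frac{d\xi}{|\mathbb S^n|\,|\eta|},
\end{equation}
where $|\mathbb S^n|$ is the total area. Let $\nu$ be the product of $\sigma$ and the normalized measure $dw\,du$. By \eqref{LF} and \eqref{sigma}, $\Psi^t$ preserves $\nu$ if and only if $F$ is divergence free. In that case we call the system {\it volume preserving}.

A point of $B$ is {\it escaping} if its $F$-trajectory reaches $S$ in both directions of time, and is transversal to $S$ at the first contact in each direction. The escaping points form an open set $E=E(F)$. The {\it trapped set} $K=K(F)$ consists of the points whose trajectories are defined for all times and stay in $\overline B$. It is compact and disjoint from $E$.

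\begin{lemma}\label{ae}
Let $F$ be smooth and divergence free. Almost every point of $B$ either is escaping or has a trajectory which is defined for all times and stays in the open ball $B$. In particular $E$ is dense in $B$ if and only if $K$ is nowhere dense.
\end{lemma}

\begin{proof}
Extend $F$ to a compactly supported field on $\mathbb R^n$, with flow $\varphi^s$. The map $(\xi,s)\mapsto\varphi^s(\xi)$ from $S\times\mathbb R$ to $\mathbb R^n$ is critical exactly where $F(\xi)$ is tangent to $S$. By Sard's theorem the trajectory of almost every point meets $S$ only transversally, if at all.

Let $K^+$ be the set of points whose forward trajectories stay in $\overline B$. The sets $\varphi^m(K^+)$, $m=0,1,\dots$, have equal volumes and decrease to $K$. Hence $K^+\setminus K$ is a null set, and the same holds for the reversed time. So almost every point outside $K$ leaves $\overline B$ in both directions, and is escaping. A trajectory in $K$ can meet $S$ only tangentially. This proves the first claim.

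If an open subset of $B$ misses $E$, then almost all of its points lie in the closed set $K$, and so all of them do. Since $E\cap K=\emptyset$, the second claim follows.
\end{proof}

Thus the conjecture of \cite[Section 9]{W} asks for a real-analytic divergence free field whose trapped set is nowhere dense and has positive volume. Its description of the non-escaping trajectories is understood here up to the null set of Lemma \ref{ae}.

Such a null set is present whenever $K$ is nonempty, nowhere dense and contained in $B$. Indeed, take escaping trajectories which pass closer and closer to $K$. Their exit points accumulate at a point of $S$ whose backward trajectory stays in $\overline B$. This trajectory tends to $K$, so it contains points of $B$ which are neither escaping nor trapped.

\section{Integrability and metric entropy}

Let $\widehat E$ and $\widehat K$ be the subsets of $SN$ defined by $\xi\in E$ and $\xi\in K$. We will use Pesin's formula \cite{P}, \cite{M}: for a smooth flow on a compact manifold, the entropy of an absolutely continuous invariant probability measure is the integral of the sum of the positive Lyapunov exponents.

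The following theorem makes \cite[Proposition 7.1]{W} quantitative and gives a converse to the integrability criterion of \cite[Theorem 6.1]{W}.

\begin{theorem}\label{entropy}
Let $F$ be smooth and divergence free. The open set $\widehat E$ is filled with invariant tori carrying quasi-periodic motions, $\nu(\widehat E\cup\widehat K)=1$, and
\begin{equation}\label{h}
h_\nu(\Psi)=h_\sigma(\psi)+\frac{2\chi}{|\mathbb S^n|}\vol K .
\end{equation}
If $\chi>0$, then almost every point of $\widehat K$ has a positive Lyapunov exponent, and the system is integrable if and only if $K$ is nowhere dense.
\end{theorem}

\begin{proof}
The first claim is proved in \cite[Theorems 5.2 and 6.1]{W}, and we recall the reason. The Euler flow traverses an escaping trajectory in the upper hemisphere and retraces it in the lower one. This gives a periodic solution, of period $T$ say, with $\int_0^T\eta\,dt=0$. Hence $\Psi^T$ acts as a translation on each toral leaf over a point of this solution. The images of such a leaf sweep out an invariant torus with quasi-periodic motion.

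The second claim follows from Lemma \ref{ae}.

Let $\bar\eta$ be the time average of $\eta$. It vanishes on $\widehat E$. By Lemma \ref{ae} almost every trajectory in $\widehat K$ stays off the equator. So the parts of $\widehat K$ with $\eta>0$ and with $\eta<0$ are invariant up to null sets. On any invariant set $\eta$ and $\bar\eta$ have the same integral. Therefore $\bar\eta$ is nonzero and has the sign of $\eta$ almost everywhere in $\widehat K$, and \eqref{sigma} gives
\[
\int|\bar\eta|\,d\nu=\int_{\widehat K}|\eta|\,d\nu=\frac{2\vol K}{|\mathbb S^n|}.
\]

The tangent spaces of the toral leaves form an invariant subbundle, on which $D\Psi^t$ is the identity in the coordinates $w$. In the orthonormal frame of the metric it is $e^{-(u(t)-u(0))L}$. The exponents in this subbundle are thus $-\bar\eta\operatorname{Re}\lambda$, where $\lambda$ runs over the eigenvalues of $L$. Since the trace of $L$ is zero, the positive ones add up to $\chi|\bar\eta|$.

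In the quotient bundle the direction $\partial_u$ is invariant, with exponent zero, and the further quotient is $D\psi^t$. The exponents of a block triangular cocycle are those of its diagonal blocks. Pesin's formula for $\Psi$ and for $\psi$ now gives \eqref{h}. We also get a positive exponent almost everywhere in $\widehat K$ when $\chi>0$.

If $K$ is nowhere dense, then $\widehat E$ is dense and the system is integrable. Conversely, let $\chi>0$, and suppose that $K$ has an interior point while an open and dense set $U$ is filled with invariant tori carrying quasi-periodic motions. Then $U\cap\widehat K$ has positive measure and is invariant up to a null set. By Pesin's formula the normalized restriction of $\nu$ to it has positive entropy. But almost all of its ergodic components are carried by the tori and have zero entropy. This is a contradiction.
\end{proof}

\section{Coexistence in the real-analytic class}

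We can now state the main results.

\begin{theorem}\label{main}
For every $n\geq3$ and $0<m<1$ there is a real-analytic divergence free vector field on $\overline B\subset\mathbb R^n$ with the following properties. The escaping points are open and dense in $B$. The trajectories which are defined for all times and stay in $B$ fill a set of volume $m\vol B$. The remaining points form a null set.

For $n\leq 2$, if a real-analytic divergence free vector field on $\overline B$ has a dense set of escaping points, then its trapped set has volume zero.
\end{theorem}

\begin{theorem}\label{mainLF}
Let $\chi>0$. There is a real-analytic volume preserving $L-F$ system on $SN$ which is integrable and has positive metric entropy if and only if $n\geq3$.

For $n\geq 3$ and $0<m<1$ the system can be chosen so that an open and dense set of measure $1-m$ is filled with invariant tori, and almost every other point has a positive Lyapunov exponent.
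\end{theorem}

The smallest examples have a phase space of dimension $7$. By \eqref{h} and Theorem \ref{main}, an integrable system can have entropy at least $m$ times that of the system with $F=0$, for any $m<1$.

The obstruction for $n=2$ is due to analyticity. If a smooth function $f$ vanishes exactly on a Cantor set of positive measure in $(-1,1)$, then the divergence free field $f(\xi_2)\partial_{\xi_1}$ has a nowhere dense trapped set of positive area.

We will construct fields with the following property.

\medskip
\noindent $(*)$ {\it The trapped set is nowhere dense, and the trajectories contained in some ball $|\xi|\leq\rho$ with $\rho<1$ fill a set of positive volume.}
\medskip

If $F$ has this property, then so does the field $(F(\xi'),0)$ on the unit ball of $\mathbb R^n\times\mathbb R^k=\{(\xi',\xi'')\}$. Indeed, its trapped set lies in $K(F)\times\mathbb R^k$, and a trajectory in $|\xi'|\leq\rho$ gives one in a smaller concentric ball for every small $\xi''$.

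\begin{proposition}\label{three}
There is a real-analytic divergence free vector field with the property $(*)$ on the closed unit ball of $\mathbb R^3$.
\end{proposition}

This is proved in Sections 5 and 6. We first derive both theorems from it.

\begin{proof}[Proof of Theorems \ref{main} and \ref{mainLF}]
Let $n\geq 3$. By the remark above there is a real-analytic divergence free field $F$ with the property $(*)$. Put $K=K(F)$. For a real-analytic diffeomorphism $g$ of $\overline B$ define $F_g$ by
\[
\iota_{F_g}d\xi=g^*(\iota_F\,d\xi),
\]
where $d\xi$ is the standard volume form. The form on the right is closed, so $F_g$ is divergence free. Up to a time change, $g$ takes its trajectories to those of $F$. Hence $K(F_g)=g^{-1}(K)$, which is nowhere dense.

For $a\in B$ let $g_a$ be the hyperbolic translation of the Poincar\'e ball which takes $0$ to $a$. Consider the connected family of diffeomorphisms
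\[
g=g_a\circ f_{\lambda,k},\qquad f_{\lambda,k}(\xi)=\bigl(\lambda+(1-\lambda)|\xi|^{2k}\bigr)\xi,
\]
where $0<\lambda\leq1$ and $k=1,2,\dots$. The indicator function of $g^{-1}(K)$ depends continuously on $(a,\lambda)$ in $L^1(B)$. As $k\to\infty$, the maps $f_{\lambda,k}$ converge to $\xi\mapsto\lambda\xi$, with derivatives, on compact subsets of $B$.

Choose $\lambda$ small and then $k$ large. If $a$ is a density point of $K$, the volume of $g^{-1}(K)$ is then arbitrarily close to $\vol B$. If $a\notin K$, it is arbitrarily close to $0$. It follows that every absolutely continuous probability measure on $B$ takes all values in $(0,1)$ on the sets $K(F_g)$.

We apply this to the normalized volume and to the projection of $\sigma$. Together with Lemma \ref{ae} and Theorem \ref{entropy}, this gives the claims for $n\geq3$.

For $n=1$ the field is constant and the claim is clear. Let $n=2$, and let $F$ be real-analytic and divergence free with $\vol K>0$. We show that $K$ has interior points, and for this we may assume $F\not\equiv0$. Then $F$ is the skew gradient of a nonconstant real-analytic function. The critical values of this function form a null set, and so does their preimage. By Lemma \ref{ae} some trajectory stays in $B$ for all times and lies on a regular level. It is a closed curve. The region which it bounds is invariant, and hence is contained in $K$. This completes the proof of Theorem \ref{main}.

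Finally, $\chi>0$ forces $n\geq2$. For $n=2$ the Euler flow has zero entropy, as does every flow on a compact surface \cite{Y}. So by \eqref{h} positive entropy implies $\vol K>0$. Then $K$ has interior points, and by Theorem \ref{entropy} the system is not integrable.
\end{proof}

\section{A flow on $\mathbb T^2\times\mathbb R$}

Let $\mathbb T=\mathbb R/\mathbb Z$ and $Y=\mathbb T^2\times\mathbb R$, with coordinates $(t,x,y)$ and the volume form $\Omega=dt\wedge dx\wedge dy$. Put $Y_c=\{|y|\leq c\}$. For a vector field $X$ on $Y$, let $K_c(X)$ be the compact set of points whose trajectories stay in $Y_c$ for all times.

\begin{proposition}\label{thick}
There is a real-analytic divergence free vector field $X$ on $Y$ such that
\begin{enumerate}
\item[(a)] $dt(X)=1$ on $Y$, and $dx(X)>0$ on $Y_5$;
\item[(b)] $K_2(X)$ has positive volume;
\item[(c)] $K_c(X)$ is nowhere dense for every $c$.
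\end{enumerate}
\end{proposition}

The field will be a limit of conjugates of the fields $X_\alpha=\partial_t+\alpha\partial_x$. Let $\alpha=p/q$ in lowest terms and $\theta=qx-pt\in\mathbb T$. The trajectories of $X_\alpha$ are the fibers of the map $(\theta,y)$. For continuous functions $\gamma:\mathbb T\to\mathbb R$ and $a:\mathbb R\to\mathbb R$ consider the shears
\[
V_\gamma(t,x,y)=(t,x,y+\gamma(\theta)),\qquad U_a(t,x,y)=(t,x+a(y)/q,y).
\]
They preserve $t$ and the volume, and they commute with the flow of $X_\alpha$. We call them {\it entire} if $\gamma$ is a trigonometric polynomial and $a$ is a polynomial.

\begin{lemma}\label{shear}
Let $\alpha$ be rational and $0<\epsilon<1$. Let $O\subset Y$ be open and nonempty, and let $C\subset Y$ be compact. Put $\ell=1+\epsilon/2$. There is a composition $h$ of entire shears associated with $\alpha$ such that $h(Y_1)\subset\inte Y_{1+\epsilon}$, and one of the two tori $h(\{y=\pm\ell\})$ meets both $O$ and $Y\setminus C$.
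\end{lemma}

\begin{proof}
We take $h=V_\gamma U_aV_\gamma^{-1}$. The required properties survive perturbations of $\gamma$ and $a$ which are uniformly small on a large compact set. By the Weierstrass theorem it is therefore enough to find continuous $\gamma$ and $a$. In the coordinates $(\theta,y)$ on the space of trajectories,
\begin{equation}\label{slide}
h\bigl(\theta,\gamma(\theta)+r\bigr)=\bigl(\theta+a(r),\ \gamma(\theta+a(r))+r\bigr).
\end{equation}

Choose $P\in O$, with coordinates $(\theta_P,y_P)$. Using the reflection $y\mapsto -y$ we may assume that $y_P\geq0$. Choose $Q\notin C$ with $y_Q>\ell$ and $\theta_Q\neq\theta_P$. Let $d>0$ be less than a third of the distance between $\theta_P$ and $\theta_Q$, and let $I_P,I_Q$ be the open arcs of radius $d$ centered at these points.

Let $\gamma=\ell$ outside $I_P\cup I_Q$, let $\gamma(\theta_P)=y_P$ and $\gamma(\theta_Q)=y_Q$, and interpolate linearly on each half of the two arcs. Let $0\leq a\leq d$, with $a(0)=d$ and $a(r)=0$ for $|r|\geq\epsilon/4$. By \eqref{slide}, $h$ takes $(\theta_P-d,\ell)$ to $(\theta_P,y_P)$ and $(\theta_Q-d,\ell)$ to $(\theta_Q,y_Q)$. So the torus $h(\{y=\ell\})$ contains $P$ and $Q$.

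Suppose that a point $(\theta,\gamma(\theta)+r)$ of $Y_1$ is moved by $h$. Then $|r|<\epsilon/4$, and so $\gamma(\theta)<\ell$. This forces $\theta\in I_P$ and $y_P<\ell$. Hence $\theta+a(r)\notin I_Q$, and $0\leq\gamma(\theta+a(r))\leq\ell$. The image of the point therefore satisfies $|y|\leq\ell+\epsilon/4<1+\epsilon$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{thick}]
Let $\mathcal G$ be the group generated by the entire shears for all rational $\alpha$. Its elements extend to holomorphic automorphisms of $(\mathbb C/\mathbb Z)^2\times\mathbb C$. Consider the Fr\'echet space of real vector fields on $Y$ which extend holomorphically to this complex manifold, with uniform convergence on its compact subsets. In this space put
\[
\mathcal A=\{\Phi_*X_\alpha:\ \alpha\in\mathbb R,\ \Phi\in\mathcal G,\ \Phi(Y_1)\subset\inte Y_2\}.
\]
The closure $\overline{\mathcal A}$ is a complete metric space. Its elements are divergence free and satisfy $dt(X)=1$. Condition (a) defines an open subset of $\overline{\mathcal A}$, which contains $X_1$.

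Every $X\in\overline{\mathcal A}$ satisfies (b). Indeed, let $X$ be the limit of fields $(\Phi_j)_*X_{\alpha_j}\in\mathcal A$. The sets $\Phi_j(Y_1)$ have volume $2$, lie in $Y_2$, and are invariant for the respective fields. The points which belong to infinitely many of them form a set of volume at least $2$. By the continuous dependence of solutions on the field, these points belong to $K_2(X)$.

For a nonempty open set $O\subset Y$ and $c>0$, let $\mathcal U(O,c)$ consist of those $X\in\overline{\mathcal A}$ for which some trajectory meets both $O$ and $Y\setminus Y_c$. This set is open in $\overline{\mathcal A}$, and we claim that it is dense.

It suffices to approximate a field $\Phi_*X_\alpha\in\mathcal A$ with rational $\alpha$. Choose $0<\epsilon<1$ with $\Phi(Y_{1+\epsilon})\subset\inte Y_2$. Apply Lemma \ref{shear} to the open set $\Phi^{-1}(O)$ and the compact set $\Phi^{-1}(Y_c)$. The fields $(\Phi h)_*X_{\alpha'}$ belong to $\mathcal A$. As $\alpha'\to\alpha$ they tend to $(\Phi h)_*X_\alpha=\Phi_*X_\alpha$. For irrational $\alpha'$ they have dense trajectories on each torus $\Phi h(\{y=const\})$, and one of these tori meets $O$ and $Y\setminus Y_c$. This proves the claim.

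By Baire's theorem some field satisfying (a) lies in $\mathcal U(O,c)$ for all $O$ from a countable base and all positive integers $c$. It satisfies (c).
\end{proof}

\section{From $\mathbb T^2\times\mathbb R$ to the ball}

Two things prevent us from placing this flow in a ball. The invariant sets $\Phi(Y_1)$ separate the ends of $Y$, whereas a compact invariant set which separates the open ball traps an open set of trajectories. Also, the field has to be continued analytically across discs spanning the two cycles of $\mathbb T^2$. We remove the first difficulty with a tunnel and the second with two caps.

It is convenient to work with closed $2$-forms on $3$-manifolds. By the {\it lines} of such a form we mean its zeros, together with the maximal connected integral curves of its kernel off the zero set. If the form is $\iota_Z\Omega'$ for a volume form $\Omega'$, then $Z$ preserves $\Omega'$ and the lines are the trajectories of $Z$.

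Let $X$ be the field of Proposition \ref{thick}, and put $\beta=\iota_X\Omega$. Below, $\kappa>0$ is small and $\delta>0$ is small compared with $\kappa$.

\subsection*{The caps}
Consider the circles
\[
c_+=\{t=0,\ y=3\},\qquad c_-=\{x=0,\ y=-3\}.
\]
By (a), $X$ is transversal to the surface $t=0$ near $c_+$ and to the surface $x=0$ near $c_-$. Near these circles we introduce analytic coordinates $(\theta,r)$ on the two surfaces:
\[
\theta=x,\quad r=y-3;\qquad\qquad \theta=t,\quad r=-\int_{-3}^{y}dx(X)(t,0,y')\,dy'.
\]
In both cases the circle is $r=0$, the coordinate $r$ is positive outside $Y_3$, and $\beta$ restricts to $d\theta\wedge dr$. Adding the time $\tau$ of the flow, we get flow boxes $\{|\tau|<\delta,\ |r|<\kappa\}$ around $c_\pm$ in which $\beta=d\theta\wedge dr$.

Put $\zeta=\sqrt{1-r}\,e^{2\pi i\theta}$. This identifies each flow box with the part $|\zeta|^2>1-\kappa$ of a solid cylinder
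\[
C_\pm=\{(\tau,\zeta)\in\mathbb R\times\mathbb C:\ |\tau|<\delta,\ |\zeta|^2<1+\kappa\}.
\]
The form $\beta$ is a constant multiple of the area form of the $\zeta$-plane, so it extends analytically to $C_\pm$. Let $R_\pm\subset Y$ be the compact annulus $\{|\tau|\leq\delta,\ r=\kappa\}$. It is tangent to $X$ and lies outside $Y_3$.

\subsection*{The tunnel}
Consider the segment $c_0=\{t=x=1/2,\ |y|\leq4\}$. Near it, let $H$ be the local first integral of $X$ which equals $x-1/2$ on the surface $t=1/2$. Put $w=(t-1/2)+iH$. Then $(w,y)$ are analytic coordinates near $c_0$, and $X(w)=1$. Let
\[
W=\{|w|<3\delta,\ |y|<4\},\qquad R_0=\{w\in[-2\delta,2\delta],\ |y|\leq4\}.
\]
The compact rectangle $R_0$ is tangent to $X$.

We replace the uniform flow in the $w$-plane by the classical flow past a cylinder. The Joukowski map $j(z)=\delta(z+1/z)$ takes $|z|>1$ conformally onto the complement of $[-2\delta,2\delta]$. The set
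\[
A=\{z\in\mathbb C:\ |z|>1/2,\ |j(z)|<3\delta\}
\]
is an annulus which contains $\{1/2<|z|\leq1\}$. Put $C_0=A\times(-4,4)$, and define $\pi:C_0\to W$ by $\pi(z,y)=(j(z),y)$. This map identifies the part $|z|>1$ of $C_0$ with $W\setminus R_0$. We equip $C_0$ with the closed form $\pi^*\beta$.

Off $z=\pm1$ the map $\pi$ is a local diffeomorphism. At $z=\pm1$ it has rank one, so the form vanishes. Along the lines in $C_0$ the function
\[
\operatorname{Im}j(z)=\delta\,(1-|z|^{-2})\operatorname{Im}z
\]
is constant, and along those which are not points $\operatorname{Re}j(z)$ is strictly monotone. The zero level of $\operatorname{Im}j$ consists of the wall $|z|=1$ and the surface $\operatorname{Im}z=0$, which meet only at zeros of the form. Hence the wall is a union of lines, and no line crosses it.

\subsection*{The glued manifold}
Let $R=R_0\cup R_+\cup R_-$ and $M_0=Y\setminus R$. We glue $C_+$, $C_-$ and $C_0$ to $M_0$ by the identifications above. The three overlaps have disjoint closures in $Y$, because $c_+$, $c_-$ and $c_0$ are disjoint.

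Suppose that a sequence in an overlap converges in the attached piece to a point outside the overlap. Then it converges in $Y$ to a point of $R$, and so it has no limit in $M_0$. The glued space $M$ is therefore Hausdorff. It is a real-analytic $3$-manifold with a closed real-analytic $2$-form, which we again denote by $\beta$.

The complement of $M_0$ is the disjoint union of three closed subsets of $M$,
\[
Z_\pm=\{|\zeta|^2\leq1-\kappa\}\subset C_\pm,\qquad Z_0=\{|z|\leq1\}\subset C_0 .
\]
Each of them is a union of lines. So the lines in $M_0$ are just the trajectories of the restriction of $X$ to $Y\setminus R$.

Since $R$ consists of surfaces tangent to $X$, the flow map restricted to $R$ times the time axis has rank at most two. By Sard's theorem,
\begin{equation}\label{miss}
\text{the $X$-trajectory of almost every point of $Y$ misses $R$.}
\end{equation}

\begin{lemma}\label{thin}
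For every compact set $C\subset M$, the union of the lines contained in $C$ has empty interior.
\end{lemma}

\begin{proof}
A line in $Z_\pm$ is an open segment which is closed in $M$, so it is not contained in $C$.

Consider a line through a point of $Z_0$ with $|z|<1$ and $\operatorname{Im}z\neq0$. It lies in a closed subset $Z_0\cap\{\operatorname{Im}j=const\neq0\}$ of $M$, on which $\beta$ has no zeros. If it were contained in $C$, its closure would be a compact union of lines in this subset. The function $\operatorname{Re}j$ would attain a maximum there, which contradicts its strict monotonicity along the lines. Such points are dense in $Z_0$.

Consequently, a nonempty open set all of whose points have their lines in $C$ must contain a nonempty open subset $O$ of $M_0$. The overlaps are bounded in $Y$, so $C\cap M_0\subset Y_c$ for some $c$. By \eqref{miss}, almost every point of $O$ has its entire $X$-trajectory in $C\cap M_0$, and thus belongs to $K_c(X)$. As $K_c(X)$ is closed, it contains $O$. This contradicts (c).
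\end{proof}

\begin{lemma}\label{ball}
There is a smooth embedding $\phi:\overline B\to M$ of the closed $3$-ball such that $\phi(B)$ contains the compact set
\[
V=(Y_3\setminus R)\cup\{(z,y)\in C_0:\ 3/4\leq|z|\leq1,\ |y|\leq3\}.
\]
\end{lemma}

\begin{proof}
Each level set of $y$ in $V$ is obtained from $\mathbb T^2$ by replacing a small disc near $(1/2,1/2)$ with an annulus. Take a vector field on $V$ on which $dy$ equals $1$, and which is $\partial_y$ in the coordinates $(t,x,y)$ outside $W$ and $\partial_y$ in the coordinates $(z,y)$ near $Z_0$. Its flow gives a diffeomorphism of $V$ with $\Sigma\times[-3,3]$, where $\Sigma$ is $\mathbb T^2$ with a small open disc about $(1/2,1/2)$ removed. The diffeomorphism can be taken to be the identity outside a thin neighborhood of $c_0$.

Cutting $\Sigma\times[-3,3]$ along the two disjoint rectangles $x=1/2$ and $t=1/2$ leaves a ball. So $V$ is a ball with two $1$-handles, whose belt circles are the boundaries of these rectangles. The circle $c_+$ crosses the first belt circle transversally at one point and misses the second. The circle $c_-$ crosses the second transversally at one point and misses the first.

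The discs $D_\pm=\{\tau=0,\ |\zeta|\leq1\}\subset C_\pm$ are disjoint. They meet $V$ exactly along their boundaries $c_\pm$, and transversally to $\partial V$. A regular neighborhood of $V\cup D_+\cup D_-$ is therefore diffeomorphic to $V$ with $2$-handles attached along $c_+$ and $c_-$. A $2$-handle cancels a $1$-handle if its attaching circle crosses the belt circle transversally at a single point \cite[Chapter VI]{Ko}. Both $1$-handles cancel, and the neighborhood is a smooth closed ball.
\end{proof}

\begin{proof}[Proof of Proposition \ref{three}]
By Grauert's theorem \cite{G}, every real-analytic manifold with a countable base has a proper real-analytic embedding in a Euclidean space. Embed $M$ in this way. Approximate the map $\phi$ of Lemma \ref{ball} in the $C^1$ norm by a polynomial map, and compose it with the nearest point projection onto $M$, which is analytic near $M$. We obtain a real-analytic embedding of a neighborhood of $\overline B$, again denoted by $\phi$, with $V\subset\phi(B)$.

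Define $F$ by $\iota_F\,d\xi=\phi^*\beta$. This field is real-analytic, and it is divergence free because $\beta$ is closed. The map $\phi$ takes the trajectories in $K(F)$ onto lines contained in the compact set $\phi(\overline B)$. By Lemma \ref{thin} the closed set $K(F)$ is nowhere dense.

By (b) and \eqref{miss}, the $X$-trajectories which stay in $Y_2$ and miss $R$ fill a set of positive volume. They are lines of $\beta$ contained in $V$. Their preimages are trajectories of $F$ contained in the compact subset $\phi^{-1}(V)$ of $B$. So $F$ has the property $(*)$.
\end{proof}

\section{Polynomial vector fields}

In higher dimensions the conjecture has explicit solutions.

\begin{theorem}\label{poly}
For all sufficiently small $\epsilon>0$ the following two divergence free systems have the property $(*)$. The first is the quadratic system in $\mathbb R^5$
\begin{equation}\label{five}
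\dot x_i=y_i,\quad \dot y_i=-x_i-x_i^2\quad(i=1,2),\qquad \dot r=\epsilon y_1y_2 .
\end{equation}
The second is the quartic system in $\mathbb R^4$, where $D=2-x$,
\begin{equation}\label{four}
\begin{aligned}
\dot x&=-D(y+Dvx), &\quad \dot v&=D^2v^2+2x^2+2y^2-1-v(y+Dvx),\\
\dot y&=D(x-Dvy), & \dot r&=\epsilon y .
\end{aligned}
\end{equation}
Hence polynomial divergence free fields with the property $(*)$ exist for all $n\geq4$, and quadratic ones exist for all $n\geq5$. No field of degree at most one has this property.
\end{theorem}

In both examples $r$ is driven by a quasi-periodic motion with variable frequencies. The mechanism is the following.

\begin{lemma}\label{drift}
Let $I\subset\mathbb R^d$ be open and connected, and let $\omega:I\to(0,\infty)^2$ be real-analytic, with $\omega_1/\omega_2$ nonconstant. Let $g(c,\theta)$ be real-analytic on $I\times\mathbb T^2$. Suppose that for every $c$ its Fourier coefficients in $\theta$ satisfy $\hat g(c,0)=0$, and $\hat g(c,k)\neq0$ whenever $k_1k_2\neq0$. Then
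\[
G(c,\theta,s)=\int_0^sg\bigl(c,\theta+s'\omega(c)\bigr)\,ds'
\]
is unbounded in $s$ for a dense set of $(c,\theta)$. For almost every $c$ it is bounded in $(\theta,s)$.
\end{lemma}

\begin{proof}
The ratio $\omega_1/\omega_2$ is rational for a dense set of $c$. For such $c$ there is $k\in\mathbb Z^2$ with $k_1k_2\neq0$ and $\langle k,\omega(c)\rangle=0$. The limit of $G/s$ as $s\to\infty$ is an analytic function of $\theta$, and its $k$-th Fourier coefficient is $\hat g(c,k)\neq0$. So this limit is nonzero for a dense set of $\theta$.

The preimage of a null set under a nonconstant analytic function is null. Hence $\omega_1/\omega_2$ is Diophantine for almost every $c$. For such $c$ the series
\[
\sum_{k\neq0}\frac{\hat g(c,k)}{2\pi i\langle k,\omega(c)\rangle}\,e^{2\pi i\langle k,\theta\rangle}
\]
converges to a smooth function on $\mathbb T^2$, and $G$ is the increment of this function along the trajectory.
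\end{proof}

To verify the assumption on the Fourier coefficients we use the Jacobi function $\operatorname{dn}$. Let its modulus lie in $(0,1)$, and let $2\mathbf K$ be its real period and $q\in(0,1)$ its nome. Then \cite[\S22.6]{W-W}
\[
\operatorname{dn}s=\frac{\pi}{\mathbf K}\sum_{k\in\mathbb Z}\frac{e^{i\pi ks/\mathbf K}}{q^k+q^{-k}} .
\]
So all Fourier coefficients of $\operatorname{dn}$, and of its positive integer powers, are positive.

\begin{proof}[Proof of Theorem \ref{poly}]
The system \eqref{five} is clearly divergence free. The oscillator $\ddot x=-x-x^2$ has the energy $c=y^2/2+x^2/2+x^3/3$, where $y=\dot x$, and a homoclinic loop on the level $c=1/6$. Outside this loop and off this level, all trajectories are unbounded.

Inside the loop, for $0<c<1/6$, the solutions are, up to a shift of time,
\[
x=e_1+(e_3-e_1)\operatorname{dn}^2\Bigl(s\sqrt{(e_3-e_1)/6}\Bigr).
\]
Here $e_1<e_2<e_3$ are the roots of $x^2/2+x^3/3=c$, and the square of the modulus is $(e_3-e_2)/(e_3-e_1)$. Hence $y$ has mean zero, and all its other Fourier coefficients are nonzero. The period is analytic in $c$ and tends to infinity as $c\to1/6$.

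Lemma \ref{drift} therefore applies with $I=(0,1/6)^2$ and $g=y_1y_2$. We conclude that unbounded trajectories of \eqref{five} pass through a dense subset of $\mathbb R^5$. So the closed set $K$ is nowhere dense.

The lemma also gives a constant $b$ and a set of pairs of energies, of positive measure, for which $|G|\leq b$ and the invariant tori lie in the ball of radius $1/2$ in $\mathbb R^4$. If $\epsilon b\leq1/4$, the trajectories which start over these tori with $|r|\leq1/4$ satisfy $|r|\leq1/2$ forever. This proves $(*)$.

The divergence of \eqref{four} is
\[
(y+2Dvx-D^2v)-D^2v+(2D^2v-y-2Dvx)=0 .
\]
In the unit ball $1\leq D\leq3$. Put $u=Dv$ and $x+iy=\rho e^{i\varphi}$, and divide the field by $D$. The system becomes
\[
\varphi'=1,\qquad \rho'=-u\rho,\qquad u'=u^2+2\rho^2-1,\qquad r'=\epsilon\,\frac{y}{2-x}.
\]
It has the first integral $c=\rho^2(1-\rho^2-u^2)\leq1/4$, and $\rho'^2=\rho^2-\rho^4-c$. The levels $c=0$ and $c=1/4$ are nowhere dense. For $c<0$ the level curve in the half-plane $\rho>0$ is connected and unbounded and contains no equilibria, so the trajectories leave the ball.

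For $0<c<1/4$ we have, up to a shift of time, $\rho=\rho_+\operatorname{dn}(\rho_+s)$. Here $0<\rho_-<\rho_+<1$ are the positive roots of $\rho^2-\rho^4=c$, and the square of the modulus is $1-\rho_-^2/\rho_+^2$. The period of $\rho$ tends to infinity as $c\to0$, while that of $\varphi$ is constant. The driving function is
\[
g=\frac{y}{2-x}=\frac{\partial}{\partial\varphi}\log(2-\rho\cos\varphi)
=-\frac{\partial}{\partial\varphi}\sum_{m\geq1}\frac{\rho^m\cos^m\varphi}{m\,2^m}.
\]
Expand it in the phase of $\rho$ and in $\varphi$. Every term of the last sum has nonnegative Fourier coefficients. The $m$-th term has positive coefficients at all harmonics of order $\pm m$ in $\varphi$. So $g$ has mean zero, and all its coefficients of nonzero order in $\varphi$ are nonzero.

Lemma \ref{drift} applies with $I=(0,1/4)$, and shows again that $K$ is nowhere dense. For $c$ close to $1/4$ the invariant tori are close to the circle $\rho^2=1/2$, $v=0$. As before, for small $\epsilon$ the trajectories over them with $|r|\leq1/2$ for all times fill a set of positive volume. This proves $(*)$ for \eqref{four}.

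The higher dimensions are obtained by adding zero components, as in Section 4. Finally, a field of degree at most one generates a flow of affine maps. Its trapped set is an intersection of ellipsoids and is convex. If it has positive volume, it has interior points.
\end{proof}

By Theorem \ref{entropy}, these fields give explicit integrable $L-F$ systems with positive metric entropy for every $L$ with $\chi>0$ and $n\geq 4$. We do not know whether a polynomial field with the property $(*)$ exists for $n=3$, or whether the degree can be lowered for $n=4$.

\end{document}
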